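\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
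\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Optimal error terms]{Multiple mixing and optimal error terms in Manin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a simple group over a number field $F$. We count rational points on equivariant compactifications $X$ of $H\backslash H^r$, for every big line bundle, with an explicit power saving. For anticanonical heights of H\"older class $\theta$, we show that no $X$ admits a saving larger than $\theta/([F:\Q]\dim X)$ throughout the class. With a smooth cutoff, our saving equals this bound on families of varieties that occur for every $r$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over a number field $F$ of degree $d$, and $\sH$ a height attached to a big line bundle $L$. For a Zariski open $X^\circ\subset X$, put
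$$
\sN(T)=\#\{x\in X^\circ(F)\,|\,\sH(x)\le T\},\qquad
\sN_w(T)=\sum_{x\in X^\circ(F)}w(\sH(x)/T).
$$
Here $w$ is a smooth, nonincreasing, compactly supported function on $[0,\infty)$, equal to $1$ near $0$. The conjectures of \cite{FMT} and \cite{BM} concern formulas of the shape
\begin{equation}\label{eq:manin}
\sN(T)\sim c\,T^{a}\log(T)^{b-1},
\end{equation}
where $a$ and $b$ are read off from the effective cone of $X$. This paper is about the size of the error once all lower order terms have been added.

Throughout, $H$ is a connected absolutely almost simple group over $F$, embedded diagonally in $G=H^r$ with $r\ge2$, and $X$ is a $G$-equivariant compactification of $X^\circ=H\backslash G$. We assume that the boundary has strict normal crossings over $\bar F$. The general case reduces to this one by equivariant resolution.

Gorodnik, Takloo-Bighash and Tschinkel \cite{GTT} proved \eqref{eq:manin} for $L=-K_X$, and more generally for balanced $L$, without an error term; see \cite{Yang} for an extension. For $r=2$ there is the earlier work \cite{STT}, \cite{GMO}, which gives power savings. Bj\"orklund, Einsiedler and Gorodnik \cite{BEG} proved adelic multiple mixing with an unspecified polynomial rate, for simply connected $H$ isotropic at an infinite place, and announced an application to counting. Since $X^\circ\simeq H^{r-1}$, the anticanonical asymptotic with Peyre's constant is also a case of the recent theorem of Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} on one-sided compactifications, again without an error term.

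\medskip

The size of the error depends on the regularity of the height. For $\theta>0$, let $\sC^\theta$ be the class of functions whose derivatives of order $\lceil\theta\rceil-1$ are H\"older of exponent $\theta+1-\lceil\theta\rceil$. Thus $\theta=1$ means Lipschitz. Put $F_\infty=F\otimes\R$. A height is \emph{of class $\sC^\theta$} if it equals $e^f\sH_0$, where $\sH_0$ comes from a smooth adelic metrization and $f\in\sC^\theta(X(F_\infty))$ is real. We do not require $f$ to be a sum over the infinite places. The usual height on projective space is Lipschitz.

Our exponent is built from the following data.
\begin{itemize}
\item The $F$-irreducible boundary components $D_\alpha$, $\alpha\in\cA$, and their fields of constants $F_\alpha$. We write $-K_X=\sum\kappa_\alpha D_\alpha$ and $L=\sum\lambda_\alpha D_\alpha$. Then $a=\max\kappa_\alpha/\lambda_\alpha$, and this maximum is attained $b$ times. For any vector $\lambda\in\R^\cA$ put $\lambda^*=\frac12\sum[F_\alpha:F]\lambda_\alpha$.
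\item Integers $\kappa_{\alpha,M}\ge0$, attached to the connected groups $H\subseteq M\subseteq G$. They play the role of $\kappa_\alpha$ on $M\backslash G$; see Definition~\ref{def:kappa}.
\item The number $\iota$, which is $0$ if $H$ is simply connected or $r\le5$, and $1$ otherwise.
\item A spectral exponent $\vartheta$, depending on the type and absolute rank $l$ of $H$:
$$
\begin{array}{c|c|c|c|c}
\text{type}&A_1&A_2,\,G_2&F_4,\,E_6,\,E_7,\,E_8&\text{all others}\\ \hline
\vartheta&25/64&1/2&1&\max(1,(l-1)/4)
\end{array}
$$
\end{itemize}

\begin{theo}\label{thm:main}
Let $L$ be any big line bundle and $\sH$ a height of class $\sC^\theta$, where $0<\theta\le d\vartheta$. Put
$$
\delta_\alpha=\min\Big\{\frac12,\ \min_{M:\,\kappa_{\alpha,M}>0}\frac{\theta\,\kappa_{\alpha,M}}{d\,\dim(M\backslash G)}\Big\},\qquad
\delta=\min_\alpha\frac{\delta_\alpha}{\lambda_\alpha+\iota\lambda^*}.
$$
There are polynomials $P_\rho$, indexed by the distinct ratios $\rho=\kappa_\alpha/\lambda_\alpha$, such that for all $\varepsilon>0$
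$$
\sN_w(T)=\sum_\rho T^\rho P_\rho(\log T)+O(T^{a-\delta+\varepsilon}).
$$
The polynomial $P_a$ has degree $b-1$ and positive leading coefficient. The same holds for $\sN(T)$, with other polynomials and with $\delta$ replaced by $\delta/(1+\lceil\theta\rceil+d\lambda^*\delta)$.
\end{theo}

For smooth heights we may take $\theta=d\vartheta$. Then
\begin{equation}\label{eq:28}
\delta_\alpha\ge\frac1{28(r-1)}
\end{equation}
for all $F$, $H$ and $X$. In the opposite direction we prove:

\begin{theo}\label{thm:opt}
Let $X$ be any compactification as above, $\sH_0$ a smooth anticanonical height, and $\theta>0$. For all $f$ in a dense $G_\delta$ subset of $\sC^\theta(X(F_\infty))$, the height $e^f\sH_0$ admits no formula
$$
\sN_w(T)=TP(\log T)+O(T^{1-\delta'}),\qquad \delta'>\frac{\theta}{d\,\dim X},
$$
with a polynomial $P$. The same is true for $\sN(T)$.
\end{theo}

The two bounds meet in the following situation. When $r=2$, the product condition is automatic and $\iota=0$.

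\begin{corr}\label{cor:sharp}
Let $X$ be a product of $r-1$ bi-equivariant compactifications of $H$. Assume that $\iota=0$, $\theta\le d\vartheta$ and $2\theta\max\kappa_\alpha\le d\dim X$. Then every anticanonical height of class $\sC^\theta$ satisfies
$$
\sN_w(T)=TP(\log T)+O\big(T^{1-\theta/(d\dim X)+\varepsilon}\big),
$$
and this exponent is the best possible for the class.
\end{corr}

For instance, the wonderful compactification of $\mathrm{PGL}_m$ over $\Q$ has $\kappa_i=i(m-i)+1$. For $m\ge4$, the optimal saving for Lipschitz heights on it is therefore exactly $1/(m^2-1)$. We do not determine the optimal saving for every $X$. Nor do we claim optimality for $\sC^\infty$ heights or for the sharp count $\sN(T)$.

\medskip

As in \cite{GTT}, the count is reduced to periods over the diagonal. The main new ingredient is Theorem~\ref{thm:mix}, a multiple mixing estimate that involves only the supremum norm of the test function. Its proof follows the scheme of \cite{EMV}, \cite{EMMV} and \cite{ELMW}: a large volume forces two generic points to be close, such points give extra invariance, and a spectral gap turns invariance into equidistribution. We average at one auxiliary place and obtain the invariance at another, so that nothing is lost at infinity. Subgroups between $H$ and $G$ are handled by a Harder--Narasimhan type argument.

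\medskip

{\bf Organization of the paper.}
Section~\ref{sect:geometry} defines the invariants $\kappa_{\alpha,M}$, and Section~\ref{sect:heights} interprets them as volumes. Section~\ref{sect:intermediate} contains two lemmas on intermediate subgroups. The mixing estimate is proved in Section~\ref{sect:mixing}, and the results above in Section~\ref{sect:count}.

\section{Geometric background}\label{sect:geometry}

A partition of $\{1,\dots,r\}$ into $k$ blocks defines the group $M\simeq H^k$ of all $g\in G$ whose coordinates are constant on each block. These \emph{partition subgroups} are exactly the connected groups between $H$ and $G$, by \cite{GTT}. The letters $M,N$ always denote such groups, and $\tilde M$ is the simply connected cover of $M$.

Let $U_M\subset G$ be the subgroup on which $g_i=1$ for the first index $i$ of each block. Every $g\in G$ is uniquely $m\beta$ with $m\in M$ and $\beta\in U_M$, and $g\mapsto m$ is a homomorphism. We write $\beta=\pi_M(g)$, identify $U_M$ with $M\backslash G$, and put $n_M=\dim U_M$. In particular, $X^\circ=U_H$.

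The variety $X^\circ$ has finite Picard group and no nonconstant units, so the $D_\alpha$ form a basis of $\Pic(X)_\Q$. The integer $\kappa_\alpha$ is the order of the pole of the invariant volume form along $D_\alpha$. The formulas for $a$ and $b$ in the introduction follow from the next statement of \cite{GTT}, for which we include a proof.

\begin{prop}
The $D_\alpha$ generate the effective cone. In particular, $L$ is big if and only if all $\lambda_\alpha>0$.
\end{prop}

\begin{proof}
Let $\sum\lambda_\alpha D_\alpha$ be an integral divisor with a nonzero space of sections $V\subset F[X^\circ]$. This space is a $G$-module. The evaluation map $X^\circ\to V^*$ is the orbit map of a nonzero $H$-fixed vector. As $H$ has finite index in its normalizer, the orbit is closed, by Luna's criterion \cite{Luna}. If $\lambda_\alpha<0$, then all of $V$ vanishes along $D_\alpha$, and $0$ lies in the closure of the orbit. This is impossible.
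\end{proof}

The restriction of $\ord_{D_\alpha}$ to $F(U_M)$ is either trivial or a multiple of a $G$-invariant divisorial valuation. Start from an equivariant compactification of $U_M$, repeatedly blow up the centers of these valuations \cite[Lemma 2.45]{KM}, and resolve. We obtain a smooth equivariant compactification $X_M$ with normal crossings boundary, on which all the centers are boundary divisors.

\begin{defn}\label{def:kappa}
If the restriction is trivial, we call $\alpha$ \emph{$M$-horizontal} and put $\kappa_{\alpha,M}=0$. Otherwise $\alpha$ is \emph{$M$-vertical}, and the restriction is $e\cdot\ord_{D'}$ for a boundary component $D'$ of $X_M$ and an integer $e\ge1$. In this case we put
$$
\kappa_{\alpha,M}=1+e(\kappa'-1),
$$
where $\kappa'$ is the order of the pole along $D'$ of the invariant volume form of $U_M$.
\end{defn}

Thus $\kappa_{\alpha,H}=\kappa_\alpha$ and $\kappa_{\alpha,G}=0$. An $M$-horizontal index is $N$-horizontal for all $N\supseteq M$.

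We fix dense $G$-stable open subsets $D_\alpha^\circ\subset D_\alpha$, disjoint from the other components, along which all the maps $\pi_M\colon X\dashrightarrow X_M$ are defined. In the horizontal case we require $\pi_M(D^\circ_\alpha)\subset U_M$. In the vertical case we require that $D^\circ_\alpha$ map smoothly to $D'$ and that its image avoid the other boundary components.

\begin{exam}\label{ex:product}
Let $X=X_2\times\dots\times X_r$, where $X_i$ is a bi-equivariant compactification of $H$ with coordinate $g_1^{-1}g_i$. Let $D_\alpha$ come from $X_i$. If $\{i\}$ is a block of $M$, then $\alpha$ is $M$-horizontal. Otherwise choose in each block a base index $j\neq i$, and use the quotients $g_j^{-1}g_k$ within the blocks as coordinates on $U_M$. Exactly one of them involves $g_i$. Compactifying it by $X_i$ makes $\pi_M$ smooth at the generic point of $D_\alpha$. Hence $\kappa_{\alpha,M}=\kappa_\alpha$.
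\end{exam}

\section{Heights and height integrals}\label{sect:heights}

For a finite place $v$, let $\oo_v$, $\varpi_v$ and $q_v$ be the ring of integers, a uniformizer and the order of the residue field. Let $S$ be a large finite set of places containing the infinite ones. Outside $S$, all our data have good reduction and the residue characteristic is large. Implied constants may depend on these data and on $\varepsilon$. The letter $C$ denotes varying positive constants.

Metrize the bundles $\cO(D_\alpha)$, allowing a factor of class $\sC^\theta$ at infinity. This gives heights $\sH_\alpha$ on $X^\circ(\A)$; see \cite{CLT}. Put
$$
\sH(\mathbf s,x)=\prod_\alpha\sH_\alpha(x)^{s_\alpha},\qquad \mathbf s\in\C^\cA.
$$
The metrics can be chosen so that a given height for $L$ is $\sH(\lambda,\cdot)$. These functions are invariant under a compact open subgroup $K=\prod K_v$ of $G(\A_f)$, with $K_v=G(\oo_v)$ for $v\notin S$. Haar measures on $U_M(\A)$ are normalized so that $\vol U_M(\oo_v)=1$ for $v\notin S$. The point $U_G$ and the spaces $M(F)\backslash M(\A)$ have volume $1$.

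Embed $G$ in a special linear group and set $\|g\|=\prod_v\max_{i,j}(1,|g_{ij}|_v)$. Then $\|gg'\|\ll\|g\|\|g'\|$ and $\|g^{-1}\|\ll\|g\|^C$. For $x\in X^\circ(\A)$ we have $\|x\|\ll\prod\sH_\alpha(x)^C$. In each of our groups the set $\|g\|\le Y$ has volume $O(Y^C)$ and contains $O(Y^C)$ rational points. Each of its elements is nonintegral at only $o(\log Y)$ places.

Let $v\notin S$. The geometric components of $D_\alpha$ defined over $F_v$ correspond to the primes $\pp$ of $F_\alpha$ of degree one over $v$. Let $C_\pp\subset X^\circ(F_v)$ consist of the points that reduce to the corresponding component of $D_\alpha^\circ$ and meet it with multiplicity one. This set is $K_v$-invariant. Let $\mathcal R_v$ be the complement in $X^\circ(F_v)$ of $X^\circ(\oo_v)$ and all the $C_\pp$. For $v\in S$ put $\mathcal R_v=X^\circ(F_v)$.

\begin{lem}\label{lem:local}
Let $v\notin S$, $q=q_v$, and let $\pp$ be a prime of $F_\alpha$ as above.
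\begin{enumerate}
\item $q^{-\kappa_\alpha}\vol(C_\pp)=q^{-1}+O(q^{-3/2})$.
\item For $0\le\sigma\le1/2$ we have $\int_{\mathcal R_v}\prod_\alpha\sH_{\alpha,v}^{\sigma-\kappa_\alpha}\ll q^{2\sigma-2}$. The corresponding integral over $X^\circ(F_S)$ is finite.
\item If $\alpha$ is $M$-horizontal, then $\pi_M(C_\pp)=U_M(\oo_v)$.
\item If $\alpha$ is $M$-vertical, then $\pi_M(C_\pp)$ consists of nonintegral points and has volume $O(q^{\kappa_{\alpha,M}-1})$. The image of the uniform probability measure on $C_\pp$ has density $O(q^{1-\kappa_{\alpha,M}})$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two statements are standard; cf.\ \cite{CLT}. On a residue disc of $X$, the measure $\prod\sH_{\alpha,v}^{-\kappa_\alpha}\dd x$ is $1+O(q^{-1})$ times the additive measure in local coordinates. The Lang--Weil estimate gives (1). A contact of order $j$ with a boundary component contributes a factor $O(q^{j(\sigma-1)})$. Points of $\mathcal R_v$ either have total contact at least two or reduce into a fixed subset of codimension two. This gives (2) outside $S$. At $S$ we use the local integrability of $|t|^{-\sigma}$. Statement (3) follows from the choice of $D_\alpha^\circ$ and $K_v$-invariance.

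For (4), use the notation of Definition~\ref{def:kappa}. On a residue disc meeting $C_\pp$ there are coordinates $(t,z,z')$ in which $\pi_M$ is $(t_1,z)=(t^eu,z)$, with $u$ a unit. The invariant measure on $U_M$ is comparable to $|t_1|^{-\kappa'}\dd t_1\dd z$. Hence the locus $|t_1|=q^{-e}$ along $D'$ has volume $O(q^{e(\kappa'-1)})$.

The probability measure on $C_\pp$ is comparable to $q\dd t\dd z\dd z'$. For fixed $z,z'$, the map $t\mapsto t_1$ is at most $e$-to-one on $|t|=q^{-1}$, and its derivative has absolute value $q^{1-e}$. Above each disc of $X_M$ lie $O(q^{n_H-n_M})$ such discs, each of $z'$-volume $q^{n_M-n_H}$. So the image measure is $O(q^e)\dd t_1\dd z$. Its density with respect to the invariant measure is $O(q^{e-e\kappa'})$.
\end{proof}

By (1) and (2), the integral of $\sH(\mathbf s,x)^{-1}$ over $X^\circ(\A)$ converges when all $\Re s_\alpha>\kappa_\alpha$, and
\begin{equation}\label{eq:integral}
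\int_{X^\circ(\A)}\sH(s\lambda,x)^{-1}\dd x\asymp(s-a)^{-b},\qquad a<s\le a+1.
\end{equation}

\begin{proof}[Proof of \eqref{eq:28}]
Let $H$ be split at $v$. A nontrivial double coset of $H(\oo_v)$ consists of at least $q_v^l$ cosets, because these map onto the points of a nontrivial flag variety over the residue field. Hence every nonintegral $K_v$-orbit in $U_M(F_v)$ has volume at least $q_v^l$. Lemma~\ref{lem:local}(1), applied to $X_M$, gives $\kappa'\ge l+1$. So $\kappa_{\alpha,M}\ge l+1$ for vertical $\alpha$. Finally, $n_M\le(r-1)\dim H$, and $\vartheta(l+1)/\dim H\ge9/248>1/28$, the smallest value occurring for $E_8$.
\end{proof}

Let $M^+$ be the product of $M(F)$ and the image of $\tilde M(\A)$. It is a closed normal subgroup of $M(\A)$, and the quotient is compact abelian of bounded exponent; see \cite[Section 4]{GO}. By a \emph{character of $M$} we mean a character of this quotient. We use the same term for the group $X^\circ\simeq H^{r-1}$. The class number of $M$ is finite, and the image of $\tilde M(F_v)$ has bounded index in $M(F_v)$. Hence, for finite $R\supseteq S$,
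\begin{equation}\label{eq:characters}
\#\{\text{characters of $M$ unramified outside }R\}\le C^{\#R}.
\end{equation}
For $v\notin S$, let $A$ be a maximal torus of a Borel subgroup of $H$ over $\oo_v$. By Lang's theorem,
\begin{equation}\label{eq:lang}
H(\oo_v)=A(\oo_v)\cdot\mathrm{im}\,\tilde H(\oo_v).
\end{equation}

\begin{lem}\label{lem:char}
After shrinking the $D^\circ_\alpha$ and enlarging $S$, the following hold.
\begin{enumerate}
\item To each character $\chi$ of $X^\circ$ there correspond Hecke characters $\chi_\alpha$ of the fields $F_\alpha$, of bounded order. If $\chi$ is unramified at $v\notin S$, then $\chi_\alpha$ is unramified above $v$, and $\chi$ equals $\chi_\alpha(\pp)$ on $C_\pp$.
\item Let $\iota=0$, $v\notin S$ and $x\in G(F_v)$. A character of $M$ that is trivial on $H(\A)$ and on $M(F_v)\cap xK_vx^{-1}$ is unramified at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
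(1) Choose a central extension of the group $X^\circ$ by a quasi-trivial torus, with simply connected derived group. Let $A_1$ be its maximal toric quotient. By Kneser's theorem, the Hasse principle and real approximation \cite[Chapters 6, 7]{PR}, the pullback of $\chi$ comes from a character $\chi_1$ of $A_1(F)\backslash A_1(\A)$ of the same order. It is unramified wherever $\chi$ is. A rational section of the extension gives a rational map $f\colon X\dashrightarrow A_1$ with $\chi_v=\chi_{1,v}\circ f$.

Over $F_\alpha$, let $t$ be a local equation of a geometric component of $D_\alpha$. Near its generic point, $f=\xi_\alpha(t)f_0$, where $\xi_\alpha$ is a cocharacter of $A_1$ and $f_0$ is regular. Put $\chi_\alpha=\chi_1\circ\Nm_{F_\alpha/F}\circ\xi_\alpha$. The required identity holds at the points of $C_\pp$ reducing into a fixed dense open subset of $D_\alpha$. Shrink $D_\alpha^\circ$ to lie in the union of the $G$-translates of this subset. For large $q_v$, every $K_v$-orbit in $C_\pp$ then contains such a point, and $\chi$ is constant on these orbits.

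(2) If $H$ is simply connected, all characters are trivial. Let $r\le5$. The character has one factor for each block, and the product of the factors is trivial. For a block $\{i,j\}$, possibly with $i=j$, the factor is trivial on $x_iH(\oo_v)x_i^{-1}\cap x_jH(\oo_v)x_j^{-1}$. By the Cartan decomposition this group contains a conjugate of $A(\oo_v)$, so the factor is unramified by \eqref{eq:lang}. At most one block has more than two elements, so its factor is unramified too.
\end{proof}

For $0<\epsilon\le3$, let $\cO_\epsilon\subset G(F_\infty)$ be the exponential of the open ball of radius $\epsilon$ in the Lie algebra. We scale the norm so that $\cO_3$ is small and $\cO_\epsilon^2\subset\cO_{3\epsilon}$ for $\epsilon\le1$. For $x\in G(F_\infty)$ put $b_M(x)=\vol\pi_M(x\cO_1)$.

\begin{lem}\label{lem:arch}
We have $1\ll b_M(x)\ll\|x\|^C$. For $\epsilon\le1$, the set $\pi_M(x\cO_\epsilon)$ has volume $\asymp\epsilon^{dn_M}b_M(x)$. The image of the uniform probability measure on $x\cO_\epsilon$ has density $O(\epsilon^{-dn_M}b_M(x)^{-1})$. All constants are independent of $x$.
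\end{lem}

\begin{proof}
The set $\pi_M(x\cO_1)$ contains a translate of $\cO_1\cap U_M(F_\infty)$, and its elements have norm $O(\|x\|^C)$. This gives the first claim. On matrices with small eigenvalues the exponential is injective, with Jacobian $\asymp1$. So $M(F_\infty)\cap x\cO_\epsilon x^{-1}$ is the exponential of the $\epsilon$-dilate of a convex subset of the Lie algebra of $M(F_\infty)$. Its volume $I(\epsilon)$ is therefore $\asymp\epsilon^{d\dim M}I(1)$. Over $\pi_M(x\cO_\epsilon)$, the fibers of $x\cO_\epsilon$ have volume at most $I(3\epsilon)$, and those of $x\cO_{3\epsilon}$ have volume at least $I(\epsilon)$. The other claims follow.
\end{proof}

\section{Intermediate subgroups}\label{sect:intermediate}

We need a version of Goursat's lemma over finite rings.

\begin{lem}\label{lem:goursat}
Let $H$ be split at $v\notin S$, let $M\subset M'$, and let $\gamma\in M'(\oo_v)$. Assume that $\gamma_i^{-1}\gamma_j$ is noncentral modulo $\varpi_v$ whenever $i,j$ lie in the same block of $M$ and in different blocks of $M'$. Then the group generated by $\tilde M(\oo_v)$ and $\gamma^{-1}\tilde M(\oo_v)\gamma$ maps onto $\tilde M'(\oo_v/\varpi_v^2)$.
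\end{lem}

\begin{proof}
Since the residue characteristic is large, $\Gamma=\tilde H(\oo_v/\varpi_v)$ is quasisimple, acts irreducibly on its Lie algebra, and is centralized only by central elements of $H$.

First work modulo $\varpi_v$, where $\tilde M'$ becomes $\Gamma^k$. Project to two factors. If they lie in different blocks of $M$, then $\tilde M$ already maps onto $\Gamma^2$. Otherwise the projection contains the diagonal and the graph of conjugation by a noncentral element $c$. Its intersection with $1\times\Gamma$ is then a normal subgroup containing all $h^{-1}c^{-1}hc$. If this subgroup were central, $h\mapsto h^{-1}c^{-1}hc$ would be a homomorphism to an abelian group, hence trivial, and $c$ would be central. So the projection is $\Gamma^2$ in both cases. As $\Gamma$ is perfect, a subgroup of $\Gamma^k$ mapping onto every pair of factors is $\Gamma^k$ \cite[Lemma 3.3]{Ribet}.

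Now work modulo $\varpi_v^2$. Our group contains a lift of $(1,\dots,h,\dots,1)$ for each $h\in\Gamma$, and the diagonal elements $1+\varpi_vZ$ for $Z$ in the Lie algebra. Their commutators equal $1+\varpi_v(\Ad(h)Z-Z)$ in one factor and $1$ in the others. By irreducibility, they generate the kernel of reduction.
\end{proof}

The second lemma selects a subgroup of maximal slope.

\begin{lem}\label{lem:slope}
Let $M\ne G$, and let positive numbers $W_{M'}$ be given for all $M'\supseteq M$, with $W_G=1$. There are $N\supsetneq M$ and $\Lambda\ge W_M^{1/n_M}$ such that
$$
W_{M'}/W_N\ge\Lambda^{\dim(N/M')}\qquad\text{for }M\subseteq M'\subsetneq N.
$$
\end{lem}

\begin{proof}
Choose $N$ to maximize $\Lambda=(W_M/W_N)^{1/\dim(N/M)}$. Then $W_M/W_{M'}\le\Lambda^{\dim(M'/M)}$ for all $M'\supseteq M$, and both claims follow.
\end{proof}

\section{Multiple mixing}\label{sect:mixing}

For a bounded function $\Phi$ on $M(F)\backslash G(\A)$ put
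$$
E_M\Phi(y)=\int_{\tilde M(F)\backslash\tilde M(\A)}\Phi(my)\dd m,
$$
using the probability measure. This is the mean of $\Phi$ over the orbit $M(F)\backslash M^+y$. The operator $E_M$ commutes with right translations.

Our only spectral input is the following.

\begin{lem}\label{lem:gap}
Let $H$ be split at $v\notin S$. There is a cocharacter $\xi$ of a split maximal torus of $\tilde H$ over $\oo_v$, whose pairing with every root lies in $[-2,2]$, with the following property. For $j\ge1$ and $m_0\in M(\A)$, the operator
$$
f\mapsto\int_{\tilde M(\oo_v)}f(\,\cdot\,k\,\xi(\varpi_v^j))\dd k
$$
has norm at most $(2j+1)^lq_v^{-2j\vartheta}$ on the $\tilde M(\oo_v)$-invariant functions of mean zero in $\mathsf L^2(M(F)\backslash M^+m_0)$.
\end{lem}

\begin{proof}
Pull back to $\tilde M(F)\backslash\tilde M(\A)$. The operator becomes a tensor product of contractions preserving constants, so we may take $M=H$. By strong approximation, there are no $\tilde H(F_v)$-invariant vectors of mean zero.

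Let $l\ge2$. Oh's theorem \cite[Theorem 1.1]{Oh} bounds the matrix coefficients of spherical unit vectors, in any unitary representation without invariant vectors. At $\xi(\varpi_v^j)$ the bound is at most
$$
\prod_{\beta\in\mathcal Q}(j|\langle\beta,\xi\rangle|+1)\,q_v^{-j|\langle\beta,\xi\rangle|/2},
$$
for any strongly orthogonal set of roots $\mathcal Q$. We take for $\mathcal Q$ a set of orthogonal long roots, and for $\xi$ the sum of their coroots. It suffices to arrange $\#\mathcal Q\ge2\vartheta$ together with the condition on pairings. That condition is automatic if $\#\mathcal Q\le2$, and two orthogonal long roots exist except in types $A_2$ and $G_2$. For classical groups of larger rank, take $\{2e_i\}$ in type $C$ and $\{e_1-e_2,e_3-e_4,\dots\}$ otherwise.

In type $A_1$ let $\xi$ be the coroot. The continuous spectrum is tempered. For the discrete spectrum use the Jacquet--Langlands correspondence and the bound $q_v^{7/64}$ for the Satake parameters of unitary cusp forms on $\mathrm{GL}_2$ \cite{BB}.
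\end{proof}

We enlarge $S$ so that the bound in Lemma~\ref{lem:gap} is at most $1/2$ for $j=1$.

Let $\Phi$ be a continuous function on $G(F)\backslash G(\A)/K$ with $|\Phi|\le1$. For $M\subsetneq N$ and $\beta\in U_M(\A)$ put
$$
e_{M,N}(\beta)=\sup_{m\in M(\A)}\ \min_{M\subsetneq M'\subseteq N}|E_M\Phi-E_{M'}\Phi|(m\beta).
$$
Passing from $M$ to a minimizing $M'$, and repeating until we reach $N$, gives
\begin{equation}\label{eq:chain}
\sup_{m\in M(\A)}|E_M\Phi-E_N\Phi|(my)\le\sum_{M\subseteq M'\subsetneq N}e_{M',N}(\pi_{M'}(y)).
\end{equation}

\begin{thm}[multiple mixing]\label{thm:mix}
Let $Y\ge2$ and $Y^{-1}\le\eta\le2$. Let $B\subset U_M(\A)$ be an open $K$-invariant set on which $\|\beta\|\le Y$ and $e_{M,N}(\beta)>\eta$. Then, uniformly in $\Phi$,
$$
\vol(B)\ll Y^\varepsilon\eta^{-\dim(N/M)/\vartheta}\vol(\pi_N(B))+Y^{-1}.
$$
\end{thm}

\begin{proof}
We may assume that $Y$ is large and $\vol(B)\ge Y^{-1}$. Put $I=\lceil(\log Y)^2\rceil$. Let $\mathcal V$ consist of the first $I$ places outside $S$ at which $H$ splits. By Chebotarev's theorem, their norms are at most $(\log Y)^3$.

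\smallskip
\emph{Step 1: a congruence condition.}
Each point of $B$ is nonintegral at $O(\log Y)$ places. So there is $v_0\in\mathcal V$ at which at least half of $B$ is integral. Let $j\ge1$ be minimal with
$$
\ell:=q_{v_0}^{2j}\ge(Y^\varepsilon/\eta)^{1/\vartheta}.
$$
Let $K'\subset K_{v_0}$ be the principal congruence subgroup modulo $\varpi_{v_0}^{2j}$, and let $B'=\{\beta\in B\,|\,\beta_{v_0}\in K'\}$. By $K$-invariance,
$$
\vol(B')\gg\ell^{-n_M}\vol(B),\qquad\vol(\pi_N(B'))\ll\ell^{-n_N}\vol(\pi_N(B)).
$$
Let $\cE\subset M(F)\backslash G(\A)$ be the set of $y$ above $B'$ such that
\begin{equation}\label{eq:bad}
|E_M\Phi(y)-E_{M'}\Phi(y)|>\eta\qquad\text{for all }M\subsetneq M'\subseteq N.
\end{equation}
For $\beta\in B'$, the set of $m\in M(\A)$ with $m\beta\in\cE$ is nonempty. It is invariant under $M^+$, and under $M(\oo_v)$ at each $v\notin S$ where $\beta$ is integral. By \eqref{eq:characters}, $\vol(\cE)\ge Y^{-o(1)}\vol(B')$.

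We will show that a subset of $\cE$ of at least half the volume injects into $N(F)\backslash G(\A)$. Its image lies above $\pi_N(B')$. This gives
$$
\vol(B)\le Y^{o(1)}\ell^{\dim(N/M)}\vol(\pi_N(B)),
$$
which proves the theorem after rescaling $\varepsilon$.

\smallskip
\emph{Step 2: test functions.}
Let $M\subsetneq M'\subseteq N$ and $v\in\mathcal V\setminus\{v_0\}$. Let $\Omega_{M',v}$ be the set of $m\beta$ with $m\in M'(\A)$ and $\beta\in U_{M'}(\A)$ integral at $v$. The group $\tilde M'(F_v)$ acts on functions on this set by
$$
(\sigma_gf)(m\beta)=f(mg\beta).
$$
This action commutes with left translations by $M'(F)$ and right translations by $G(F_{v_0})$. The function $\Phi$ is fixed by $J=\tilde M'(\oo_v)$. Let $\mathcal G=J\xi(\varpi_v)J/J$, and let $\sT$ be the mean of the $\sigma_g$ over $g\in\mathcal G$, acting on $J$-invariant functions.

Let $\mathcal L$ be the list of all functions $\sigma_g\sT^i\Phi$, for all $M'$, $v$, $g\in\mathcal G$ and $0\le i<I$, extended by zero outside $\Omega_{M',v}$. It has at most $(\log Y)^C$ members. Each is bounded by $1$ and right $K_{v_0}$-invariant. For $f\in\mathcal L$ put
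$$
\mathsf Af(y)=\int_{\tilde M(\oo_{v_0})}f(yk\,\xi(\varpi_{v_0}^j))\dd k.
$$
This function is right $K'$-invariant, since $\xi(\varpi_{v_0}^{-j})K'\xi(\varpi_{v_0}^j)\subset K_{v_0}$.

\smallskip
\emph{Step 3: generic points.}
Fix a large constant $C_1$. Call $y\in\cE$ \emph{generic} if
\begin{enumerate}
\item[(a)] it has a representative of norm at most $Y^{C_1}$;
\item[(b)] $|\mathsf Af(y)-E_Mf(y)|\le\eta Y^{-\varepsilon/2}$ for all $f\in\mathcal L$;
\item[(c)] $|E_M\sT^I\Phi(y)-E_{M'}\Phi(y)|\le\eta/2$ whenever $y\in\Omega_{M',v}$.
\end{enumerate}
We check that each condition fails on a proportion $o(1)$ of $\cE$.

By reduction theory, the elements of norm at most $Z$ cover $\tilde M(F)\backslash\tilde M(\A)$ up to measure $O(Z^{-c})$, for some $c>0$. Since $M(\A)/M^+$ is compact, we can choose $C_1$ so that (a) fails on a proportion at most $Y^{-2}$ of each $M^+$-orbit in $\cE$.

Up to right translation by $K'$, each such orbit has its $v_0$-components in $M(F_{v_0})$. By Lemma~\ref{lem:gap}, the $\mathsf L^2$-norm of $\mathsf Af-E_Mf$ on the orbit is at most $Y^{o(1)}\ell^{-\vartheta}\le\eta Y^{-\varepsilon+o(1)}$. By Chebyshev's inequality, (b) fails on a proportion at most $Y^{-\varepsilon+o(1)}$.

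For (c), let $\Delta=\sT^I\Phi-E_{M'}\Phi$ on $\Omega_{M',v}$, and $\Delta=0$ elsewhere. By Lemma~\ref{lem:gap}, its $\mathsf L^2$-norm on each fiber $M'(F)\backslash M'(\A)\beta$ is at most $2^{-I}$. The points satisfying (a) map to $M'(F)\backslash G(\A)$ with multiplicity at most $Y^C$, and they lie above a subset of $U_{M'}(\A)$ of volume at most $Y^C$. Therefore
$$
\int_\cE|E_M\Delta|\le\int_\cE|\Delta|\le2Y^{-2}\vol(\cE)+Y^C2^{-I}\le3Y^{-2}\vol(\cE),
$$
where we used $\vol(\cE)\ge Y^{-C}$. Summing over $M'$ and $v$, we see that (c) fails on a proportion $O(I/Y)$.

\smallskip
\emph{Step 4: injectivity.}
Suppose that two distinct generic points have the same image in $N(F)\backslash G(\A)$. Choose representatives as in (a). They have the form $y$ and $\gamma y$, with $\gamma\in N(F)\setminus M(F)$ and $\|\gamma\|\le Y^C$. Let $M'$ be the smallest partition subgroup containing $M$ and $\gamma$. Then $M\subsetneq M'\subseteq N$.

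Let $i,i'$ lie in the same block of $M$ and in different blocks of $M'$. Both points lie above $B'$, so $\gamma\in M(F_{v_0})K'M(F_{v_0})$. Hence $\gamma_i^{-1}\gamma_{i'}\neq1$ is conjugate to an element congruent to $1$ modulo $\varpi_{v_0}$, and so it is not central. Some entry of $\Ad(\gamma_i^{-1}\gamma_{i'})-1$ is thus a nonzero element of $F$ of height at most $Y^C$. It is a unit at all but $O(\log Y)$ places. We can therefore choose $v\in\mathcal V\setminus\{v_0\}$ at which $y$ and $\gamma$ are integral and Lemma~\ref{lem:goursat} applies.

Use the notation of Step 2 for this pair $M',v$, and write $y=m\beta$ accordingly. Consider the functionals
$$
\mu_1(f)=E_Mf(y),\qquad\mu_2(f)=E_Mf(\gamma y).
$$
The first is invariant under $\sigma_g$ for $g\in m_v^{-1}\tilde M(F_v)m_v$, and the second for $g\in(\gamma m_v)^{-1}\tilde M(F_v)\gamma m_v$. Let $J_1,J_2$ be the intersections of these two groups with $J$. The action of $J$ on $\mathcal G$ factors through reduction modulo $\varpi_v^2$. By Lemma~\ref{lem:goursat}, the group generated by $J_1$ and $J_2$ is transitive on $\mathcal G$.

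Fix $0\le i<I$, and put $u_k(g)=\mu_k(\sigma_g\sT^i\Phi)$ for $g\in\mathcal G$ and $k=1,2$. Then $u_k$ is $J_k$-invariant. The functions $\mathsf A\sigma_g\sT^i\Phi$ are left $M'(F)$-invariant, so they take the same value at $y$ and $\gamma y$. Thus (b) gives $|u_1-u_2|\le2\eta Y^{-\varepsilon/2}$. Any two points of $\mathcal G$ are joined by at most $\#\mathcal G$ moves from $J_1\cup J_2$. So $u_1$ varies by at most $4\,\#\mathcal G\,\eta Y^{-\varepsilon/2}$.

By \eqref{eq:lang}, $m_v^{-1}\xi(\varpi_v)m_v$ defines a point of $\mathcal G$, and there $u_1$ equals $\mu_1(\sT^i\Phi)$. The mean of $u_1$ is $\mu_1(\sT^{i+1}\Phi)$. Summing over $i$, we obtain
$$
|\mu_1(\sT^I\Phi)-\mu_1(\Phi)|\le(\log Y)^C\eta Y^{-\varepsilon/2}<\eta/2.
$$
Together with (c), this contradicts \eqref{eq:bad}.
\end{proof}

We now bring in the regularity at infinity. Let $\theta\le d\vartheta$. Let $\psi$ be a right $K$-invariant function supported in a fixed compact subset of $G(\A)$, with $\sC^\theta$-norm at most $1$ in the archimedean variable. Put $\Psi(y)=\sum_{\gamma\in G(F)}\psi(\gamma y)$.

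\begin{coro}\label{cor:holder}
Let $M\ne G$ and $x_\infty\in G(F_\infty)$. Let $\nu$ be a right $K$-invariant measure on $G(\A_f)$, with $\|x_\infty x\|\le Y$ on its support. Suppose that there are numbers $c\ge1$ and $V_{M'}\in[1,Y]$, for $M'\supseteq M$, with $V_G=1$, such that the image of $\nu$ in $U_{M'}(\A_f)$ has density at most $c/V_{M'}$ and support of volume at most $cV_{M'}$. Then, for some $N\supsetneq M$,
$$
\int\sup_{m\in M(\A)}|E_M\Psi-E_N\Psi|(mx_\infty x)\dd\nu(x)\ll c^2Y^\varepsilon V_M^{-\theta/(dn_M)}.
$$
\end{coro}

\begin{proof}
Apply Lemma~\ref{lem:slope} to $W_{M'}=V_{M'}b_{M'}(x_\infty)$. It gives $N$ and $\Lambda$ with $V_M^{1/n_M}\ll\Lambda\ll Y^C$. Let $\nu_\epsilon$ be the product of $\nu$ with the uniform probability measure on $x_\infty\cO_\epsilon$. Its mass is at most $c$.

Let $|\Phi|\le1$, $\epsilon^d\Lambda\ge1$ and $M\subseteq M'\subsetneq N$, and put $n=\dim(N/M')$. Apply Theorem~\ref{thm:mix}, with a large power $Y^{C_2}$ in place of $Y$, to the part of $\pi_{M'}(x_\infty\cO_\epsilon\times\mathrm{supp}\,\nu)$ where $e_{M',N}>\eta$. By Lemma~\ref{lem:arch}, for $\eta\ge Y^{-C_2}$ we get
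$$
\nu_\epsilon\{e_{M',N}>\eta\}\ll c^2Y^\varepsilon\eta^{-n/\vartheta}(\epsilon^d\Lambda)^{-n}+cY^{C-C_2}.
$$
Since $n>\vartheta$, we can integrate this over $\eta\ge(\epsilon^d\Lambda)^{-\vartheta}$, and use the trivial bound for smaller $\eta$. With \eqref{eq:chain} we obtain
\begin{equation}\label{eq:scale}
\int\sup_m|E_M\Phi-E_N\Phi|(my)\dd\nu_\epsilon(y)\ll c^2Y^\varepsilon\min\big(1,(\epsilon^d\Lambda)^{-\vartheta}\big).
\end{equation}
For $\epsilon^d\Lambda<1$ this is trivial.

A Littlewood--Paley decomposition in local charts gives $\psi=\sum_{k\ge0}\psi_k$, with supports in a fixed compact set, and $|D\psi_k|\ll2^{k(\deg D-\theta)}$ for every monomial $D$ in a basis of left-invariant vector fields. The periodizations $\Psi_k$ satisfy the same bounds. Put $\epsilon=2^{-k}$. By Sobolev's inequality on $\cO_\epsilon$, the value $|(E_M-E_N)\Psi_k(y)|$ is bounded by a constant times the mean over $y\cO_\epsilon$ of
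$$
\sum_{\deg D\le d\dim G+1}\big|(E_M-E_N)(\epsilon^{\deg D}D\Psi_k)\big|.
$$
Apply \eqref{eq:scale} to each term and sum over $k$. As $\theta\le d\vartheta$,
$$
\sum_{k\ge0}2^{-k\theta}\min\big(1,(2^{-kd}\Lambda)^{-\vartheta}\big)\ll\Lambda^{-\theta/d}\log(2+\Lambda),
$$
and the corollary follows.
\end{proof}

\section{Counting rational points}\label{sect:count}

We study the height zeta function $\sZ(\mathbf s)=\sum_{x\in X^\circ(F)}\sH(\mathbf s,x)^{-1}$, for heights of class $\sC^\theta$ with $\theta\le d\vartheta$.

\begin{thm}\label{thm:zeta}
Let $\sigma\in\R_{>0}^\cA$ satisfy $\sigma_\alpha+\iota\sigma^*<\delta_\alpha$ for all $\alpha$. Then $\sZ(\kappa+\mathbf z)\prod z_\alpha$ extends holomorphically to the tube $\Re z_\alpha>-\sigma_\alpha$. For $\Re\mathbf z$ in a compact subset of this range,
$$
\sZ(\kappa+\mathbf z)\prod_\alpha\frac{z_\alpha}{1+|z_\alpha|}\ll(1+|\mathbf z|)^{\lceil\theta\rceil+d\sigma^*+\varepsilon}.
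$$
Moreover, $\sZ(s\lambda)\asymp(s-a)^{-b}$ as $s\to a^+$.
\end{thm}

\begin{proof}
\emph{Step 1: unfolding.}
Choose a compact $\Omega\subset H(\A)$ whose image in $H(F)\backslash H(\A)$ has measure greater than $1-1/(2r)$. Let $\phi\ge0$ be a smooth compactly supported function on $G(\A)$, of integral $1$ and positive on $\Omega^r$. Enlarge $S$ and shrink $K$ so that $\phi$ is right $K$-invariant, its support is integral outside $S$, and $gKg^{-1}$ preserves the heights for all $g$ in the support. For $x\in X^\circ(\A)$ put
$$
\psi_{\mathbf s,x}(g)=\phi(g)\frac{\sH(\mathbf s,x)}{\sH(\mathbf s,xg^{-1})},\qquad
\Psi_{\mathbf s,x}(y)=\sum_{\gamma\in G(F)}\psi_{\mathbf s,x}(\gamma y).
$$
These functions are right $K$-invariant and entire in $\mathbf s$, and they depend on $x$ only through $x_S$. The canonical section of $\cO(D_\alpha)$ is $G$-invariant. Hence $\sH_\alpha(x)/\sH_\alpha(xg^{-1})$ extends to a positive function on $X(F_S)\times G(F_S)$, of class $\sC^\theta$ at infinity and locally constant at the finite places. So, for bounded $\Re\mathbf s$, the $\sC^\theta$-norm of $\psi_{\mathbf s,x}$ is $O((1+|\mathbf s|)^{\lceil\theta\rceil})$, uniformly in $x$.

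For $h\in H(\A)$, the point $x(\gamma hx)^{-1}$ of $X^\circ(\A)$ is the rational point $H\gamma^{-1}$. Unfolding gives
\begin{equation}\label{eq:unfold}
\sZ(\mathbf s)=\int_{X^\circ(\A)}\sH(\mathbf s,x)^{-1}\int_{H(F)\backslash H(\A)}\Psi_{\mathbf s,x}(hx)\dd h\dd x.
\end{equation}
For bounded real $\mathbf s$ the inner integral is $\asymp1$. Indeed, each $hx_i$ is uniformly distributed, so $hx\in G(F)\Omega^r$ for at least half of all $h$. This proves convergence for $\Re s_\alpha>\kappa_\alpha$ and, by \eqref{eq:integral}, the last claim.

\smallskip
\emph{Step 2: Dirichlet series.}
Fix a finite set $R\supseteq S$ and a point $x_R\in\prod_{v\in R}\mathcal R_v$. Put $q_R=\prod_{v\in R\setminus S}q_v$. Let $\mathbf n=(\nn_\alpha)$ run over the tuples in which $\nn_\alpha$ is a product of primes of $F_\alpha$ of degree one over $F$, and all the prime factors lie over distinct places outside $R$. Let $\nu_{\mathbf n}$ be the restriction of $\sH(\kappa,x)^{-1}\dd x$ to the product of the sets $C_\pp$, for these primes, and the sets $X^\circ(\oo_v)$, for the other $v\notin R$.

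For $\Psi$ as in Corollary~\ref{cor:holder}, put
$$
F_M(x)=\int_{H(F)\backslash H(\A)}E_M\Psi(hx)\dd h
$$
and
$$
\mathsf D(\mathbf z;x_R,\Psi)=\sum_{\mathbf n}\prod_\alpha\Nm\nn_\alpha^{-z_\alpha}\int F_H(x_Rx)\dd\nu_{\mathbf n}(x).
$$
Then \eqref{eq:unfold} reads, with $\mathbf s=\kappa+\mathbf z$,
\begin{equation}\label{eq:sumR}
\sZ(\mathbf s)=\sum_R\int\sH(\mathbf s,x_R)^{-1}\,\mathsf D(\mathbf z;x_R,\Psi_{\mathbf s,x_R})\dd x_R.
\end{equation}

Fix a point $\mathbf z^0$ of the tube. Let $\omega$ be a smooth function supported in $[-1,1]$, of integral $1$, and let $\omega_\alpha(y)$ be the derivative of $e^{-z^0_\alpha y}\omega(y)$. Writing $\hat\omega(z)=\int\omega(y)e^{zy}\dd y$, we have $\hat\omega_\alpha(z)=-z\,\hat\omega(z-z_\alpha^0)$. For $t\in\R^\cA$ put
$$
A_M(t)=\sum_{\mathbf n}\prod_\alpha\omega_\alpha(\log\Nm\nn_\alpha-t_\alpha)\int F_M(x_Rx)\dd\nu_{\mathbf n}(x).
$$
This vanishes unless all $t_\alpha\ge-1$. For $\Re z_\alpha>0$,
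\begin{equation}\label{eq:laplace}
\int A_H(t)e^{-\langle\mathbf z,t\rangle}\dd t=\mathsf D(\mathbf z;x_R,\Psi)\prod_\alpha\hat\omega_\alpha(z_\alpha).
\end{equation}
Set $Y=(2\|x_R\|e^{|t|})^C$, with $C$ large, and
$$
\Pi=(1+|\mathbf z^0|)^{d\sigma^*+\varepsilon}\prod_\alpha(1+|z_\alpha^0|).
$$
We claim that
\begin{equation}\label{eq:claim}
A_H(t)\ll\Pi\,Y^\varepsilon q_R^{\iota\sigma^*}e^{-\langle\sigma,t\rangle}.
\end{equation}
It suffices to prove this bound for $A_G(t)$ and, for each $M\ne G$, for some difference $A_M(t)-A_N(t)$ with $N\supsetneq M$. The group $N$ may depend on $t$ and $x_R$.

\smallskip
\emph{Step 3: horizontal variables.}
Fix $M$. Let $\Delta=F_M-F_N$ with $N\supsetneq M$, or $\Delta=F_G$ if $M=G$. Split $\mathbf n$ into its $M$-vertical part $\mathbf n'$ and its $M$-horizontal part $\mathbf n''$. Up to $K$ we may write $x=x'x''$, with $x'$ and $x''$ supported at the corresponding places. Fix $\mathbf n'$ and $x'$, and let $R'$ be the union of $R$ with the places below $\mathbf n'$.

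By Lemma~\ref{lem:local}(3), $x''\in m''K$, where $m''$ is the $M$-component of $x''$. Thus $\Delta(x_Rx)=\Delta(m''x_Rx')$. The function $m\mapsto\Delta(mx_Rx')$ on $M(\A)$ is a linear combination of characters of $M$ unramified outside $R'$. By \eqref{eq:characters} there are $Y^{o(1)}$ of them, and the coefficients are bounded by
$$
\Delta^\sharp(x')=\sup_{m\in M(\A)}|\Delta(mx_Rx')|.
$$
If $\iota=0$, the characters that occur are unramified outside $S$, by Lemma~\ref{lem:char}(2). Composing any of them with the projection to $M$ gives a character $\chi$ of $X^\circ$. The Hecke characters $\chi_\alpha$ have bounded order, so their conductors have norm $O(q_{R'}^{\iota[F_\alpha:F]})$.

By Lemmas~\ref{lem:local}(1) and~\ref{lem:char}(1), the Dirichlet series of the numbers $\int\chi\dd\nu_{\mathbf n''}$ is
$$
\prod_{v\notin R'}\Big(1+\sum_{\alpha\text{ hor.}}\sum_{\pp}\chi_\alpha(\pp)\big(1+O(q_v^{-1/2})\big)q_v^{-1-z_\alpha}\Big),
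$$
where $\pp$ runs over the primes of degree one above $v$. This equals $\prod_{\alpha\text{ hor.}}\mathsf L(1+z_\alpha,\chi_\alpha)$ times an Euler product that converges absolutely for $\Re z_\alpha>-1/2$. The latter is $O(C^{\#R'})$ for $\Re z_\alpha\ge-\sigma_\alpha$.

Apply Mellin inversion in the horizontal variables and move the contours to $\Re z_\alpha=-\sigma_\alpha$. No pole is crossed, because $\hat\omega_\alpha(0)=0$. On these lines the convexity bound gives
$$
\mathsf L(1+z_\alpha,\chi_\alpha)\ll\big(q_{R'}^\iota(1+|z_\alpha|)^d\big)^{[F_\alpha:F]\sigma_\alpha/2+\varepsilon}.
$$
In the vertical variables we use $|\omega_\alpha|\ll1+|z_\alpha^0|$ and $q_{R'}\ll q_R\prod_{\alpha\text{ vert.}}e^{t_\alpha}$. Hence the quantity to be estimated is
\begin{equation}\label{eq:horizontal}
\ll\Pi\,Y^\varepsilon q_R^{\iota\sigma^*}\prod_{\alpha\text{ hor.}}e^{-\sigma_\alpha t_\alpha}\prod_{\alpha\text{ vert.}}e^{\iota\sigma^*t_\alpha}\sum_{\mathbf n'}\int\Delta^\sharp\dd\nu_{\mathbf n'},
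\end{equation}
where $\mathbf n'$ is restricted by $|\log\Nm\nn_\alpha-t_\alpha|\le1$. For $M=G$ there are no vertical indices and $\Delta^\sharp\ll1$. This proves the bound for $A_G$.

\smallskip
\emph{Step 4: vertical variables.}
Let $M\ne G$, and write $x_R=x_\infty x_{R,f}$. Let $\nu$ be the image of $\sum_{\mathbf n'}\nu_{\mathbf n'}$ under $x'\mapsto x_{R,f}x'$, averaged on the right over $K$. We check the hypotheses of Corollary~\ref{cor:holder} with $c=Y^{o(1)}$ and
$$
V_{M'}\asymp\vol\big(\pi_{M'}(x_{R,f}K)\big)\prod_\alpha e^{\kappa_{\alpha,M'}t_\alpha}\gg\prod_\alpha e^{\kappa_{\alpha,M'}t_\alpha}.
$$

At the finite places of $R$, the image of $\nu$ is uniform on a single $K$-orbit. Outside $R$ we use Lemma~\ref{lem:local}. The measure $\nu_{\mathbf n'}$ has mass at most $Y^{o(1)}\prod\Nm\nn_\alpha^{-1}$, and there are $O(e^{t_\alpha})$ choices for $\nn_\alpha$. The $M'$-horizontal ideals thus contribute a factor $Y^{o(1)}$ to the density and do not enlarge the support.

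The places where a point of $U_{M'}(\A_f)$ is nonintegral determine the $M'$-vertical ideals up to $Y^{o(1)}$ choices. So each $M'$-vertical index contributes at most $Y^{o(1)}e^{-t_\alpha}e^{(1-\kappa_{\alpha,M'})t_\alpha}$ to the density. It contributes at most $Y^{o(1)}e^{t_\alpha}e^{(\kappa_{\alpha,M'}-1)t_\alpha}$ to the volume of the support. These are the required bounds.

Corollary~\ref{cor:holder} now provides $N\supsetneq M$ with
$$
\sum_{\mathbf n'}\int\Delta^\sharp\dd\nu_{\mathbf n'}\ll Y^\varepsilon\prod_{\alpha\text{ vert.}}e^{-\theta\kappa_{\alpha,M}t_\alpha/(dn_M)}\ll Y^\varepsilon\prod_{\alpha\text{ vert.}}e^{-\delta_\alpha t_\alpha}.
$$
Insert this in \eqref{eq:horizontal}. Since $\delta_\alpha-\iota\sigma^*>\sigma_\alpha$, we obtain \eqref{eq:claim}.

\smallskip
\emph{Step 5: conclusion.}
By \eqref{eq:claim}, the left side of \eqref{eq:laplace} is holomorphic in the tube. Since $\hat\omega(0)=1$ and $\mathbf z^0$ was arbitrary, $\mathsf D\cdot\prod z_\alpha$ is holomorphic there. Its value at $\mathbf z^0$ is $O(\Pi\,\|x_R\|^\varepsilon q_R^{\iota\sigma^*})$, and it depends linearly on $\psi$. Substitute this in \eqref{eq:sumR}, using the bound for the norm of $\psi_{\mathbf s,x}$ from Step 1. By Lemma~\ref{lem:local}(2), the remaining sum and integral are bounded by a constant times
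$$
\prod_{v\notin S}\Big(1+O\big(q_v^{\iota\sigma^*+2\max\sigma_\alpha-2+C\varepsilon}\big)\Big).
$$
This converges for small $\varepsilon$, because $\sigma_\alpha+\iota\sigma^*<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:zeta} with $\sigma=\delta'\lambda$, for all $\delta'<\delta$. The function $\sZ(s\lambda)$ is meromorphic for $\Re s>a-\delta>0$, with poles only at the ratios $\kappa_\alpha/\lambda_\alpha$. The pole at $a$ has order $b$ and positive leading coefficient. In vertical strips, away from the poles, $\sZ(s\lambda)\ll|s|^{k+\varepsilon}$ with $k=\lceil\theta\rceil+d\lambda^*\delta$. The Mellin transform of $w$ decays rapidly, so a contour shift gives the formula for $\sN_w$.

For the sharp count take a smooth cutoff $w_\eta$ that drops from $1$ to $0$ on $[1,1+\eta]$, by rescaling a fixed profile. Then $\sN_{w_\eta}(T/(1+\eta))\le\sN(T)\le\sN_{w_\eta}(T)$. The Mellin transform of $w_\eta$ is $s^{-1}+O(\eta)$ near the poles, and $O_j(|s|^{-1}(1+\eta|s|)^{-j})$ for every $j$. The same contour shift leaves the error
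$$
O\big(\eta T^{a+\varepsilon}+\eta^{-k-\varepsilon}T^{a-\delta+\varepsilon}\big).
$$
Take $\eta=T^{-\delta/(1+k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
A formula for $\sN$ implies one for $\sN_w$ by partial summation, so we treat $\sN_w$. Write $\sN_w(f,T)$ for the count with height $e^f\sH_0$, and put $n=\dim X$.

Let $\tau_s$ be the measure on $X(F_\infty)$ with mass $(s-1)^b\sH_0(x)^{-s}$ at each $x\in X^\circ(F)$. By Theorem~\ref{thm:zeta}, $\tau_s(e^{-sf})$ has a positive limit as $s\to1^+$, for every H\"older $f$. So $\tau_s$ converges weakly to a measure $\tau\ne0$, and
$$
\sN_w(f,T)\sim c_w\,\tau(e^{-f})\,T\log(T)^{b-1},\qquad c_w>0.
$$
The counting theorem of \cite{GTT} says that $\sN(T)$ is asymptotic to a constant times the volume of the adelic height ball inside an open subset of $X^\circ(\A)$. The constant and the subset do not depend on the archimedean metrics. Hence $\tau(h)\ll\int h\,\sH_{0,\infty}^{-1}\dd x$ for all positive smooth $h=\prod_{v\mid\infty}h_v$. Thus $\tau$ is dominated by a smooth measure on $X(F_\infty)$.

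Fix $\delta'>\theta/(dn)$ and $j\ge1$. Let $\mathcal F$ be the set of $f\in\sC^\theta(X(F_\infty))$ for which some polynomial $P_f$, necessarily of degree $b-1$, satisfies
$$
|\sN_w(f,T)-TP_f(\log T)|\le jT^{1-\delta'}\qquad\text{for all }T\ge1.
$$
This set is closed, because $\sN_w(f,T)$ is continuous in $f$ and the coefficients of $P_f$ are bounded in terms of $b$ of its values. By Baire's theorem it suffices to show that $\mathcal F$ has empty interior.

Suppose that $\mathcal F$ contains a ball around $f$. Choose $\zeta$ with $1/(dn)<\zeta<\delta'/\theta$. Let $T_0$ be large and $\epsilon=T_0^{-\zeta}$. Let $\mathcal P$ be the set of rational points contributing to $\sN_w(f,T_0)$. It has at most $T_0^{1+o(1)}$ elements, so its $\epsilon$-neighborhood has $\tau$-measure $o(1)$. Smoothing an indicator function at scale $\epsilon$ gives a function $g\ge0$ that vanishes on $\mathcal P$, equals $c\epsilon^\theta$ outside this neighborhood, and has $\sC^\theta$-norm $O(c)$. For a small fixed $c$ we have $f+g\in\mathcal F$.

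By construction, $\sN_w(f+g,T)=\sN_w(f,T)$ for $T\le T_0$. So $P_f-P_{f+g}$ is $O(T_0^{-\delta'})$ on $[\log T_0-1,\log T_0]$. Its coefficient of degree $b-1$ is then $O(T_0^{-\delta'})$ as well. But this coefficient is
$$
c_w\,\tau(e^{-f}-e^{-f-g})\gg\epsilon^\theta=T_0^{-\zeta\theta},
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By Example~\ref{ex:product}, the minimum over $M$ in the definition of $\delta_\alpha$ is attained at $M=H$. By assumption it is at most $1/2$. So $\delta_\alpha=\theta\kappa_\alpha/(d\dim X)$ and $\delta=\theta/(d\dim X)$. Apply Theorems~\ref{thm:main} and~\ref{thm:opt}.
\end{proof}

\end{document}
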